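\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sv}{\mathfrak{s}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Poisson statistics for interacting\\[5mm] two-particle quantum graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{abstract}
We study two bosons on a compact metric graph with a $\delta$-type contact interaction of any fixed strength, a system for which in general there is no Bethe ansatz. For rationally independent edge lengths we find an explicit formula that gives almost all eigenvalues with an error that is small compared with the mean level spacing. For almost all edge lengths we then prove that the high-energy limits of the spectrum have Poissonian correlations, up to an order proportional to the square root of the number of edges. On large graphs the level spacings distribution therefore approaches the exponential law, and no interaction strength produces random matrix statistics.
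\end{abstract}

\section{Introduction}

This paper is concerned with the question whether a contact interaction between two particles on a graph leads to random matrix statistics. Quantum graphs became standard models in quantum chaos when Kottos and Smilansky \cite{KS97} found that their one-particle spectra follow the predictions of the Gaussian orthogonal ensemble (GOE), as the conjecture of Bohigas, Giannoni and Schmit \cite{BGS84} suggests. The energies of two non-interacting particles are sums of one-particle energies, and should instead show the Poisson statistics that Berry and Tabor \cite{BT77} proposed for integrable systems. An interaction destroys the separability. For coupled kicked rotors, Srivastava et al.\ \cite{Sri16} observed that this drives a transition from Poisson to random matrix statistics.

Two-particle graphs with $\delta$-type contact interactions were constructed by Bolte and Kerner \cite{BK13}, who also proved a Weyl law; see \cite{BK18} for a review. In general these models have no finite-dimensional secular equation. Building on work of Caudrelier and Cramp\'e \cite{CC07}, Bolte and Garforth \cite{BG17} therefore replaced the contact interaction by a non-local one adapted to the Bethe ansatz, and looked for the transition numerically. They saw Poisson statistics on a tetrahedron. On a star they saw a level repulsion that fades as the energy grows. For the contact interaction itself we know of no rigorous result on spectral correlations. The interaction moves eigenvalues by amounts comparable to their mean spacing, so it cannot be neglected at any energy.

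Even for integrable systems Poisson statistics are hard to establish. Sarnak \cite{Sar97} obtained the pair correlation for almost all flat two-dimensional tori. Results under explicit Diophantine conditions are due to Eskin, Margulis and Mozes \cite{EMM05}, to Marklof \cite{Mar03} and, in three dimensions, to Kim, Marklof and Welsh \cite{KMW26}. VanderKam \cite{Van00} reached higher correlations by raising the dimension of the torus. In two dimensions Aistleitner, Blomer and Radziwi\l\l\ \cite{ABR18} found the triple correlation on average over tori, while Sinai \cite{Sin91} and Major \cite{Maj92} proved Poisson laws for lattice points near random curves of low regularity.

Our aim is to answer the question for the true contact interaction. We consider Kirchhoff vertex conditions on any connected graph with at least three vertices and without loops or vertices of degree two. We first show that the model is solvable asymptotically. For rationally independent edge lengths $l_e$ and any interaction strength $\alpha$, the eigenvalues are, apart from a set of density zero,
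\begin{align}\label{eq:intro}
k_m^2+k_n^2+2\alpha\sum_e l_e\,\nu_{m,e}\,\nu_{n,e}+o(1).
\end{align}
Here $k_m^2$ is a one-particle eigenvalue and $\nu_{m,e}$ is the mean density of its eigenfunction on the edge $e$. Our main result, Theorem \ref{thm:main}, concerns a graph with $B$ edges, almost all edge lengths and every $\alpha$. It states that all high-energy limits of the unfolded spectrum have exactly the correlations of a Poisson process up to order $c\sqrt{B}$, where $c>0$ is an absolute constant. The integrated level spacings distribution is then within $O(e^{-c'\sqrt B})$ of the exponential law. In the limit of large graphs, in which the universality conjectures for quantum graphs are posed, one obtains the full Poisson process. This includes large regular graphs, whose one-particle spectra are expected to follow the GOE. Moreover, almost all eigenfunctions remain close to symmetrised products.

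For a fixed graph we reach only finitely many correlations, and $c$ is small, so that for the tetrahedron we prove \eqref{eq:intro} but not Poisson statistics. Correlations always refer to the limiting point processes, which do not see sets of eigenvalues of density zero.

Like \cite{Sar97,Van00}, we average over parameters. When the edge lengths are varied slightly the levels move linearly, and levels with linearly independent velocities become statistically independent. This mechanism is known from stationary line processes (see \cite{Kal77}) and from Klopp's decorrelation estimates \cite{Klo11}. The velocities are determined by the normals of the secular manifold of Barra and Gaspard \cite{BaG00}, whose Gauss map was studied by Colin de Verdi\`ere \cite{CdV15}. Most of our work goes into showing that levels with nearly dependent velocities rarely meet.

Section \ref{sec:one} recalls one-particle graphs and shows that the secular manifold is curved almost everywhere. In Section \ref{sec:two} we introduce the interaction and derive \eqref{eq:intro}. The independence of level velocities is proved in Section \ref{sec:vel}, and is used in Section \ref{sec:dens} to extend the Weyl law to short intervals. In Section \ref{sec:stat} we determine the spectral statistics.

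\section{One-particle quantum graphs}\label{sec:one}

Throughout, $\Gamma$ is a finite connected graph with $B$ edges and at least three vertices, which has no loops and no vertices of degree two. The edge lengths are $\bl=(l_e)$, and $\mathcal L$ is their sum. The Laplacian $-\Delta_1$ with Kirchhoff conditions has eigenvalues $0=k_0^2<k_1^2\le\dots$ and real orthonormal eigenfunctions $\psi_m$. On the edge $e$ these have the form $A_{m,e}\cos(k_mx+\varphi_{m,e})$, with uniformly bounded amplitudes. We define $\nu_m\in\R^B$ by
\begin{align}\label{eq:nu}
\nu_{m,e}=\frac{A_{m,e}^2}{\sum_{e'}l_{e'}A_{m,e'}^2}=\frac12A_{m,e}^2+O\Big(\frac1{1+k_m}\Big).
\end{align}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$. Constants $C,c>0$ may change from line to line. They may depend on $\Gamma$, on a compact set containing $\bl$, and later on the interaction strength and on test functions.

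\subsection{Spectra}

We use the scattering description of the spectrum, see \cite{KS97,BeK13}. Let $S$ be the orthogonal $2B\times2B$ scattering matrix on directed edges. For $\theta\in\T^B=(\R/2\pi\Z)^B$ put
\begin{align}
U(\theta)=\diag(e^{i\theta},e^{i\theta})S,\qquad P(e^{i\theta})=\det\left[\mathbb I_{2B}-U(\theta)\right].
\end{align}
Here $P$ is a polynomial in the variables $z_e=e^{i\theta_e}$. A constant multiple $Z(\theta)$ of $e^{-i\sum\theta_e}P(e^{i\theta})$ is real, and $\Sigma=\{Z=0\}$ is the secular manifold. A number $k>0$ occurs among the $k_m$ with multiplicity $\dim\ker[\mathbb I_{2B}-U(k\bl)]$.

The eigenphases of $U(\theta+t\bl)$ increase in $t$ with speeds between $\min l_e$ and $\max l_e$. Hence $k_m=\pi m/\mathcal L+O(1)$, so that unit intervals contain boundedly many $k_m$. For the same reason the set $\Lambda(\theta)=\{t;\ \theta+t\bl\in\Sigma\}$, counted with multiplicity, depends continuously on $\theta$, and
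\begin{align}\label{eq:flow}
\big|\{t\in[0,1];\ \dist(\theta+t\bl,\Sigma)\le\eta\}\big|\lesssim\eta
\end{align}
uniformly in $\theta$. The min-max principle gives $|k_m(\bl)-k_m(\bl')|\lesssim k_m|\bl-\bl'|$.

Poisson summation over the eigenphases shows that the counting measure of $\Lambda(0)$ equals $\frac1{2\pi}\sum_{n\in\Z}\tr[\diag(\bl,\bl)U(k\bl)^n]$. Expanding the traces in Fourier series on $\T^B$ yields the trace formula
\begin{align}\label{eq:trace}
\sum_{t\in\Lambda(0)}\delta(k-t)=\sum_{q\in\pm\mathbb N_0^B}c_q\,e^{ik\,q\cdot\bl},\qquad c_0=\frac{\mathcal L}{\pi},\quad|c_q|\le c_0 .
\end{align}
Apart from the point $0$, the set $\Lambda(0)$ consists of the numbers $\pm k_m$.

\subsection{Curvature of the secular manifold}

We need the following result of Kurasov and Sarnak, see \cite[Chapter 7]{Kur24} and \cite[Section 5]{Alo22}.

\begin{thm}[Kurasov--Sarnak]
For a connected graph with at least three vertices, no loops and no vertices of degree two, the polynomial $P$ is irreducible over $\mathbb C$.
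\end{thm}

It follows that $P$ divides every polynomial which vanishes on a piece of real-analytic hypersurface in $\Sigma$, because such a piece is Zariski dense in $\{P=0\}$. If all variables except $z_e$ are set to zero, $P$ reduces to $1-(2/d-1)(2/d'-1)z_e^2$, where $d,d'\ne2$ are the degrees of the ends of $e$. The Newton polytope of $P$, and of any non-zero multiple of $P$, therefore has dimension $B$.

Let us define
\begin{align}
\kappa=\det\begin{pmatrix}\nabla^2Z&\nabla Z\\ (\nabla Z)^T&0\end{pmatrix},\qquad\Sigma_\rho=\{\theta\in\Sigma;\ |\kappa(\theta)|\ge\rho\}.
\end{align}
Then $|\kappa|\lesssim|\nabla Z|^2$, and where $\nabla Z\neq0$ the Gauss curvature of $\Sigma$ has modulus $|\kappa|/|\nabla Z|^{B+1}$.

Suppose that $\kappa$ vanishes on a piece of hypersurface in $\Sigma$. The gradient of $Z$ cannot vanish on all of it. Otherwise each $z_e\partial P/\partial z_e$ would be a constant multiple of $P$, and hence zero since $P(0)=1$. On a smaller piece the Gauss map therefore has constant rank less than $B-1$. The fibres of a Gauss map of constant rank are open parts of affine subspaces \cite{HN59}. So every point $\theta$ of this piece lies on a segment $\theta+t\xi$ in $\Sigma$, with $\xi\neq0$. In the identity $P(e^{i(\theta+t\xi)})=0$, the terms whose exponents $q$ maximise $q\cdot\xi$ must cancel among themselves. They belong to a proper face of the Newton polytope. As there are finitely many faces, the part of $P$ belonging to one of them vanishes on an open part of the piece, and so is a multiple of $P$. Its Newton polytope has dimension less than $B$, which is a contradiction. We have proved the following version of a familiar fact about hypersurfaces in algebraic tori.

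\begin{lem}\label{lem:curv}
The real algebraic set $\{Z=\kappa=0\}\subset\T^B$ has dimension at most $B-2$.
\end{lem}

We record four consequences for small $\rho$. The notation $X\lessapprox Y$ stands for $X\lesssim\rho^{-C}Y$.

\begin{enumerate}
\item[(S1)] By the \L ojasiewicz inequality, $\Sigma\setminus\Sigma_\rho$ lies within $O(t)$ of $\{Z=\kappa=0\}$, where $t=\rho^c$. That neighbourhood has volume $O(t^2)$. If $k_m\bl\notin\Sigma_\rho$, then $k\bl$ lies in such a neighbourhood for all $|k-k_m|\le t$. When $\bl$ is uniformly distributed in a cube and $k\ge1$, the point $k\bl$ has a bounded density on $\T^B$. The mean number of $k_m\in[1,K]$ with $k_m\bl\notin\Sigma_\rho$ is therefore $O(\rho^cK)$.

\item[(S2)] Let $k_m\bl\in\Sigma_\rho$ and $k_m\lesssim K$. The derivative in $\theta_e$ of the relevant eigenphase is proportional to $A_{m,e}^2$. Thus $\nu_m=\nabla Z/(\bl\cdot\nabla Z)$ is normal to $\Sigma$, we have $|\bl\cdot\nabla Z|\gtrsim\rho^{1/2}$, and
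\begin{align}\label{eq:hf}
\nabla_{\bl}\,k_m=-k_m\nu_m .
\end{align}
In particular $k_m$ is simple, with distance $\gtrsim\rho$ from the other momenta. By the analytic implicit function theorem, $k_m$ and $\nu_m$ are analytic in $\bl$ on a ball of radius $\rho^C/K$. Their derivatives of order $n\ge1$ are $O_n((K\rho^{-C})^n)$.

\item[(S3)] The set $\Sigma_\rho$ is covered by $\lessapprox1$ patches on which the Gauss map is injective with Jacobian $\gtrsim\rho$. The part of $\Sigma_\rho$ where the unit normal is within $t$ of a given subspace of dimension $d$ hence has area $\lessapprox t^{B-d}$.

\item[(S4)] Let $\eta\le\rho^C$. Cut off the surface measure smoothly between $\Sigma_\rho$ and $\Sigma_{\rho/2}$, mollify it at scale $\eta$ and multiply by $C\eta$. This gives a bounded function $F_\eta\ge0$ which is supported within $O(\eta)$ of $\Sigma$, is at least $1$ within a prescribed multiple of $\eta$ from $\Sigma_\rho$, and has derivatives of order $n$ of size $O_n(\eta^{-n})$. Stationary phase on each patch \cite[Chapter VIII]{Ste93} shows that
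\begin{align}\label{eq:decay}
|\hat F_\eta(\xi)|\lessapprox\eta\,(1+|\xi|)^{-(B-1)/2}.
\end{align}
\end{enumerate}

\section{Two-particle quantum graphs with contact interactions}\label{sec:two}

Let $H_0$ be the restriction of $-\Delta_1\otimes1-1\otimes\Delta_1$ to the symmetric functions in $L^2(\Gamma\times\Gamma)$. On its form domain the restriction to the diagonal, $(\gamma\Psi)(x)=\Psi(x,x)$, obeys the trace inequality
\begin{align}\label{eq:tr}
\|\gamma\Psi\|^2_{L^2(\Gamma)}\lesssim K^{-1}\|\nabla\Psi\|^2+K\|\Psi\|^2,\qquad K\ge1.
\end{align}
For $\alpha\in\R$ the form $\|\nabla\Psi\|^2+\alpha\|\gamma\Psi\|^2$ therefore defines a self-adjoint operator $H_\alpha$. This is the realisation of $-\Delta_2+\alpha\delta(x_1-x_2)$ constructed in \cite{BK13}. By \eqref{eq:tr} and the min-max principle its eigenvalues $\lambda_1\le\lambda_2\le\dots$ satisfy the same Weyl law as those of $H_0$,
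\begin{align}\label{eq:weyl}
\#\{j;\ \lambda_j\le X\}\sim DX,\qquad D=\frac{\mathcal L^2}{8\pi}.
\end{align}

A pair $a=(m,n)$ with $m\le n$ will be called a \textit{level}. It has momentum $\bk_a=(k_m,k_n)$, and the normalised symmetrisation $\Psi_a$ of $\psi_m\otimes\psi_n$ is an eigenfunction of $H_0$ with eigenvalue $E_a=|\bk_a|^2$. We wish to compare the $\lambda_j$ with the numbers
\begin{align}\label{eq:model}
\tilde E_a=E_a+2\alpha\sum_el_e\,\nu_{m,e}\,\nu_{n,e}.
\end{align}
The correction is the one suggested by first-order perturbation theory. Shifts of this kind have been studied for Robin boundary conditions in \cite{RWY20}.

\subsection{Matrix elements}

Fix $\vartheta>0$, on which constants may depend in this section. Consider a level $a$ with $\vartheta\le k_m/k_n\le1-\vartheta$ for which $K=\sqrt{E_a}$ is large, and put $V_{ab}=\langle\gamma\Psi_a,\gamma\Psi_b\rangle$. For $b=(m',n')$ let $\xi_\pm=k_n\pm k_m$ and $\zeta_\pm=k_{n'}\pm k_{m'}$. On each edge $\gamma\Psi_a$ is a combination of the exponentials $e^{\pm i\xi_+x}$ and $e^{\pm i\xi_-x}$ with bounded coefficients. Integration gives
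\begin{align}\label{eq:V}
E_a+\alpha V_{aa}=\tilde E_a+O(K^{-1}),\qquad|V_{ab}|\lesssim\frac1{1+d_b},\quad d_b=\min_{\iota,\iota'=\pm}|\xi_\iota-\zeta_{\iota'}|.
\end{align}
We say that $b$ is \textit{near} if $|E_b-E_a|\le K^{3/4}$, and \textit{far} otherwise.

Up to a constant factor, $d_b$ is the distance of $\bk_b$ from four lines. Since $\xi_+^2+\xi_-^2=2K^2$ and $\xi_\pm\gtrsim K$, these lines pass within $(1-2c)K$ of the origin. They cross all circles of radius $\varrho\ge(1-c)K$ at angles bounded away from zero. The sum of $|V_{ab}|$ over an annulus of such a radius and of unit width is thus $O(\log\varrho)$. The sum over the remaining disc is $O(K\log K)$, and there $|E_b-E_a|\gtrsim K^2$. Adding the annuli we find
\begin{align}\label{eq:far}
\sum_{b\text{ far}}\frac{|V_{ab}|}{|E_b-E_a|}\lesssim K^{-3/4}\log K.
\end{align}

For near $b$ one has $\zeta_+\ge K-1$ and $\zeta_-\le K+1$, whereas $\xi_+\ge(1+c)K$ and $\xi_-\le(1-c)K$. Moreover, the relation $\xi_+^2-\zeta_+^2=\zeta_-^2-\xi_-^2+O(K)$ implies that $1+|\xi_+-\zeta_+|\asymp1+|\xi_--\zeta_-|$. Hence $1+d_b\gtrsim|\bk_a-\bk_b|$, and for $d\ge1$,
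\begin{align}\label{eq:near}
\sum_{b\text{ near},\ |\bk_a-\bk_b|>d}|V_{ab}|^2\lesssim\frac1d.
\end{align}

\subsection{Isolated levels}

Let us call $a$ \textit{isolated} if there is no near level $b\ne a$ with $|\bk_a-\bk_b|\le d$. We claim that for rationally independent edge lengths, and any fixed $d$, the isolated levels have density one.

For $\epsilon\ge0$ let $\mathcal A_\epsilon$ be the set of those $(\theta,\theta',x)\in\T^B\times\T^B\times[0,2]^2$ for which the multiset $\Lambda(\theta)\times\Lambda(\theta')$ has two entries $t,t'\in[-d-1,d+1]^2$ with $|x\cdot(t-t')|\le\epsilon$. These sets are closed and decrease to $\mathcal A_0$. By Lemma \ref{lem:curv}, $\Lambda(\theta)$ has no multiple entries for almost every $\theta$. For such $\theta$ and $\theta'$, the definition of $\mathcal A_0$ confines $x$ to finitely many lines. Thus $|\mathcal A_\epsilon|\to0$ as $\epsilon\to0$.

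Suppose that $|\bk_a|\le K$ and that $a$ is not isolated. Then $\bk_a\cdot(\bk_b-\bk_a)=O(K^{3/4})$ for the offending level $b$. For large $K$ it follows that $(k\bl,k'\bl,(k,k')/K)\in\mathcal A_\epsilon$ for all $(k,k')\in\bk_a+[0,1]^2$. By the Kronecker--Weyl theorem, the $(k,k')$ with this property form a set of area $\lesssim(|\mathcal A_\epsilon|+o(1))K^2$. Each of them arises from boundedly many $a$, which proves the claim.

\subsection{Spectra}

For an isolated level we consider the trial function
\begin{align}
\Phi=\Psi_a-\alpha\Psi',\qquad\Psi'=\sum_{b\text{ far}}\frac{V_{ab}}{E_b-E_a}\Psi_b .
\end{align}
By \eqref{eq:V} it lies in the form domain, and by \eqref{eq:far} both $\|\Psi'\|$ and $\|\gamma\Psi'\|$ are $O(K^{-3/4}\log K)$. In the dual of the form domain,
\begin{align}\label{eq:res}
(H_\alpha-E_a-\alpha V_{aa})\Phi=\alpha\sum_{b\ne a\text{ near}}V_{ab}\Psi_b-\alpha^2\gamma^*\gamma\Psi'+\alpha^2V_{aa}\Psi'.
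\end{align}
Inequality \eqref{eq:tr} shows that the forms of $H_\alpha+K^2$ and $H_0+K^2$ are comparable, and that $K(H_0+K^2)^{-1/2}\gamma^*$ has norm $O(K^{1/2})$. Together with \eqref{eq:near} this gives
\begin{align}
\big\|K(H_\alpha+K^2)^{-1/2}(H_\alpha-\tilde E_a)\Phi\big\|\lesssim d^{-1/2}+K^{-1/4}\log K.
\end{align}
If $0<\epsilon\le1$ and $|\lambda-\tilde E_a|>\epsilon$, then $K|\lambda-\tilde E_a|(\lambda+K^2)^{-1/2}\gtrsim\epsilon$. For sufficiently large $d$ and $K$ the spectral theorem therefore yields
\begin{align}\label{eq:quasi}
\big\|\boldsymbol 1(|H_\alpha-\tilde E_a|>\epsilon)\,\Psi_a\big\|\le\epsilon.
\end{align}
As $\vartheta$ is arbitrary, this holds for a set of levels of density one.

Let $(\Phi_j)$ be an orthonormal eigenbasis of $H_\alpha$. We join a level with $E_a\le X$ to an index $j$ when $|\lambda_j-\tilde E_a|\le\epsilon$, and give this link the weight $|\langle\Psi_a,\Phi_j\rangle|^2$. The weights at any $a$ or $j$ add up to at most one. By \eqref{eq:quasi}, applied with arbitrarily small tolerance, the total weight is $DX-o(X)$. Every vertex cover of this bipartite graph thus has at least $DX-o(X)$ elements, and K\"onig's theorem provides a matching of that size. In view of \eqref{eq:weyl} we arrive at our first result.

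\begin{thm}\label{thm:solv}
Let the edge lengths be rationally independent, and let $\alpha\in\R$ and $\epsilon>0$. After $o(X)$ elements have been removed from each set, there is a bijection between the levels with $E_a\le X$ and the indices with $\lambda_j\le X$ under which $|\lambda_j-\tilde E_a|\le\epsilon$ and \eqref{eq:quasi} hold.
\end{thm}

\section{Level velocities}\label{sec:vel}

We now let the edge lengths vary. Fix an integer $r\ge2$, put $J=2r+2$, and assume that
\begin{align}\label{eq:B}
B\ge5000J^2.
\end{align}
For a large parameter $K$ we introduce the scales
\begin{align}
h=K^{1/(1000J^2)},\qquad\sigma=h^{-1/B},\qquad\eta=h^{-8J},\qquad\rho=K^{-\varepsilon}.
\end{align}
Here $\varepsilon>0$ is so small that each of the finitely many factors $\rho^{-C}$ below is less than $\sigma^{-1/2}$. A quantity is \textit{negligible} if it is $O(K^{-N})$ for every $N$.

The symbol $\E$ denotes the mean over $\bl$ in a compact cube in $(0,\infty)^B$ and over $E\in[K^2,4K^2]$. As the cube is arbitrary, in upper bounds we may enlarge it, or replace it by a smooth weight $w\ge0$ of compact support. Shifting the range of $E$ by $O(K)$ affects none of our estimates. A level lies \textit{in the window} $T$ if $|E_a-E|\le T$.

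\begin{defn}\label{def:good}
A level $a=(m,n)$ is \textit{good} if $K^2/2\le E_a\le8K^2$, if $k_m\bl$ and $k_n\bl$ lie in $\Sigma_\rho$, and if
\begin{align}\label{eq:angle}
|q\cdot\bk_a|\ge Kh^{-2}\qquad\text{for all }q\in\Z^2\text{ with }0<|q|_\infty\le h.
\end{align}
\end{defn}

The strips excluded by \eqref{eq:angle} contain $O(K^2/h)$ levels. By (S1), the mean number of levels in this energy range that are not good is therefore $O(\rho^cK^2)$.

According to \eqref{eq:hf}, a good level has the rescaled velocity
\begin{align}
v_a=-\frac{\nabla_{\bl}E_a}{2K^2}=\frac{k_m^2\nu_m+k_n^2\nu_n}{K^2},\qquad|v_a|\asymp1.
\end{align}
A \textit{$j$-tuple} will always consist of $j\le J$ distinct good levels. We measure the independence of its velocities by
\begin{align}
\sv(a_1,\dots,a_j)=\min_{t\in\R^j,\ |t|=1}\Big|\sum_it_iv_{a_i}\Big|,
\end{align}
and collect its momenta in a vector $\bk=(\bk^{(1)},\dots,\bk^{(j)})\in\R^{2j}$.

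\begin{defn}
A \textit{relation of height $h$} for $\bk$ is a vector $p=(p^{(1)},\dots,p^{(j)})\in\Z^{2j}\setminus\{0\}$ with $|p|_\infty\le h$ and $|p\cdot\bk|\le h$. A tuple with such a relation is \textit{resonant}. The vector $p$ is \textit{special} if exactly two blocks $p^{(i)}$ are non-zero and these have equal Euclidean length. A $2$-tuple with a special relation of height $h$ is a pair of \textit{twins}.
\end{defn}

The goal of this section is to show that tuples with $\sv\le\sigma$ seldom lie in a common window. On the way, the thresholds in the two definitions will be changed by bounded factors a bounded number of times. This has no effect on the estimates.

\subsection{Counting tuples}

We shall use three devices. The first one widens the window. Let $\tau\le\sigma$ and $t\le\tau^2$, and tile the space of edge lengths with cubes of side $t/K$. Suppose that at some point of a cube a tuple lies in the window $T$ and has $\sv(a_1,\dots,a_i)\ge\tau$. Within this cube the momenta vary by $O(t)$, the energies by $O(Kt)$, and the velocities by $\lessapprox t$, which is $o(\tau)$. On slices parallel to the span of $v_{a_1},\dots,v_{a_i}$, the map $\bl\mapsto(E_{a_1},\dots,E_{a_i})$ thus expands distances by $\gtrsim K^2\tau$. So the tuple lies in the window $T$ on a fraction $O((T/Kt\tau)^i)$ of the cube, and in the window $T+O(Kt)$ on all of it. Summing over cubes and tuples, we obtain
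\begin{align}\label{eq:widen}
\E\,\#\{\text{such tuples in the window }T\}\lesssim\Big(\frac T{Kt\tau}\Big)^i\,\E\,\#\{\text{tuples in the window }T+O(Kt)\}.
\end{align}
Conditions on $\bk$ or on $\sv$ imposed on the left are inherited on the right, up to errors $O(t)$ and $o(\tau)$ respectively.

The second device replaces sums by integrals. Let $s=2j$ and $0<t\le1$, and write $\bk=(k^1,\dots,k^s)$. Suppose that $F\ge0$ is a function on $(\T^B)^s$ which is at least $1$ within $Ct$ of the phases $(k^1\bl,\dots,k^s\bl)$ of each tuple to be counted. Suppose also that $\mathcal U\subset\R^s$ does not depend on $\bl$ and contains the $t$-neighbourhoods of their momenta. Since unit intervals contain boundedly many $k_m$, at fixed $E$ the mean number of these tuples is
\begin{align}\label{eq:int}
\lesssim t^{-s}\int_{\mathcal U}G(\bk)\,d\bk,\qquad G(\bk)=\int w(\bl)F(k^1\bl,\dots,k^s\bl)\,d\bl.
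\end{align}

The third device evaluates $G$. For a subspace $\mathcal R\subset\mathbb Q^s$, let $\T_{\mathcal R}\subset(\T^B)^s$ be the subtorus on which $\sum p_i\theta_i=0$ for all integer vectors $p\in\mathcal R$. Using normalised Haar measure we put
\begin{align}
G_{\mathcal R}(\bk)=\int w(\bl)\int_{\T_{\mathcal R}}F(\theta_1+k^1\bl,\dots,\theta_s+k^s\bl)\,d\theta\,d\bl.
\end{align}
This function depends on $\bk$ only through the numbers $p\cdot\bk$ with $p\in\mathcal R$. Assume that the derivatives of $F$ of order $n\geq0$ are $O_n(t^{-n})$, and let $h'\ge\max(h,t^{-2})$. Then
\begin{align}\label{eq:equi}
G(\bk)-G_{\mathcal R}(\bk)\ \text{ is negligible if all relations of height $h'$ for $\bk$ lie in }\mathcal R.
\end{align}
Indeed, $G(\bk)=\sum_\xi\hat F(\xi)\hat w(-\xi\bk)$, where $\xi$ runs over the integer $B\times s$ matrices, and $G_{\mathcal R}$ is the sum over those $\xi$ whose rows all lie in $\mathcal R$. In every other term either $|\xi|_\infty>h'$ or $|\xi\bk|>h'$. The decay of $\hat F$ and of $\hat w$ makes the sum of these terms negligible.

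When $F=F_\eta\otimes\dots\otimes F_\eta$ is built from (S4), estimate \eqref{eq:flow} also shows that
\begin{align}\label{eq:cube}
\int_QG_{\mathcal R}(\bk)\,d\bk\lesssim\eta^s
\end{align}
for every cube $Q$ of bounded size, uniformly in $\mathcal R$.

\subsection{Non-resonant tuples}

Let $h^{-1/2}\le\tau\le\sigma$. If $\sv\lesssim\tau$, then one of the $s$ unit normals at the phases of the tuple is within $O(\tau)$ of the span of the others. By (S3), the $C\tau$-neighbourhood of the set of such configurations in $\Sigma_\rho^s$ has volume $\lessapprox\tau^s\tau^{B-s+1}$. We take for $F$ a majorant of this neighbourhood that is smooth at scale $t=\tau$, and apply \eqref{eq:equi} with $\mathcal R=\{0\}$ and $h'=h$. The momenta belonging to a window $O(K)$ fill a volume $O(K^j)$. Hence \eqref{eq:int} gives
\begin{align}\label{eq:nonres}
\E\,\#\{\text{non-resonant $j$-tuples in the window $O(K)$ with }\sv\lesssim\tau\}\lessapprox K^j\tau^{B-2j}.
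\end{align}

\subsection{Resonant tuples}

Fix a vector $p$ of height $h$. There are $O(h^{2j})$ of them, and after relabelling we may assume that $p^{(j)}\ne0$. By \eqref{eq:angle}, when $\bk^{(j)}$ moves along a circle about the origin it is confined to two arcs on which $u=p\cdot\bk$ is monotonic, with derivative $\gtrsim h^{-2}$ in arc length. Once the other levels are given, the condition $|u|\lesssim h$ leaves $O(h^3)$ choices for the last one. Therefore
\begin{align}\label{eq:crude}
\#\{\text{resonant $j$-tuples in the window }K\}\lesssim K^{j-1}h^{2j+3}.
\end{align}
For short windows this is not enough, and we need to gain a small power in the window $O(K\eta)$. Here we do so when $p$ is not special.

We use \eqref{eq:int} with $t=\eta$ and $F=F_\eta^{\otimes s}$, and put $h'=\eta^{-2}=h^{16J}$. On $\mathcal U$ each $\bk^{(i)}$ lies in an annulus of radius $\sqrt E$ and width $O(\eta)$, the point $\bk^{(j)}$ lies on the arcs just described, and $|u|\lesssim h$.

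Consider first the points at which every relation of height $h'$ is proportional to $p$. There $G$ may be replaced by $G_{\mathbb Qp}$, which is a function $g(u)\geq0$. By \eqref{eq:cube}, the integral of $g$ over any unit interval is $O(h\eta^s)$. We use $u$ in place of the angle of $\bk^{(j)}$ as a variable of integration. These points then contribute
\begin{align}\label{eq:one}
\lesssim\eta^{-s}(K\eta)^{j-1}\eta\,h^2\int_{|u|\lesssim h}g(u)\,du\lesssim(K\eta)^{j-1}\eta h^4.
\end{align}

At the remaining points there is a second relation $p'$ of height $h'$. Write the first $j-1$ momenta as $\sqrt E\,\omega+O(\eta)$, where $\omega=(\cos\phi_i,\sin\phi_i)_{i<j}$. We claim that
\begin{align}\label{eq:Q}
Q(\phi)=O(h'^2/K)
\end{align}
for a real trigonometric polynomial $Q$ of degree at most two, which depends only on $p$ and $p'$ and has a coefficient of size $\gtrsim h'^{-4}$.

If $p^{(j)}$ and $p'^{(j)}$ are linearly dependent, we eliminate the last block. This gives an integer vector $p''\ne0$ of size $O(h'^2)$, and we take $Q=p''\cdot\omega$.

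Otherwise we solve the two relations for the last momentum and obtain $\bk^{(j)}=\sqrt E\,M\omega+O(h'^2)$. The matrix $M$ is rational, its entries and their common denominator are $O(h'^2)$, and $p=(-M^Tp^{(j)},p^{(j)})$. Now $Q=|M\omega|^2-1$ has the required properties unless it vanishes identically. In that case $M\omega$, read as a complex number, is a Laurent polynomial in the $e^{i\phi_i}$ of modulus one. It is then a unit in the ring of Laurent polynomials, and hence a monomial. This means that $M$ consists of a single orthogonal $2\times2$ block. Then $p$ would be special, contrary to our assumption.

A trigonometric polynomial of degree at most two is determined by its derivatives of order at most four at any one point. Van der Corput's sublevel estimate therefore confines the solutions of \eqref{eq:Q} to a set of measure $O((h'^6/K)^{1/4})$. There are $O(h'^{2j})$ choices of $p'$, and $G$ is bounded. The remaining points thus contribute
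\begin{align}\label{eq:twores}
\lesssim\eta^{-s}(K\eta)^{j-1}h^3\,h'^{2j+3/2}K^{-1/4}.
\end{align}
After summation over $p$, the powers of $h$, $h'$ and $\eta^{-1}$ that multiply $(K\eta)^{j-1}K^{-1/4}$ amount to at most $h^{56J^2}\le K^{1/8}$. Combining this with \eqref{eq:one}, we conclude that
\begin{align}\label{eq:nonspecial}
\E\,\#\{\text{$j$-tuples in the window $O(K\eta)$ with a non-special relation}\}\lesssim(K\eta)^{j-1}h^{-2}.
\end{align}

\subsection{Twins}

Special relations correspond to rational rotations, which are responsible for the high multiplicities of $m^2+n^2$. On a graph, the curvature of $\Sigma$ prevents such coincidences.

Let $a,b$ be twins in the window $O(K\eta)$, with relation $p$. There are two orthogonal matrices $R$ with $Rp^{(1)}=-p^{(2)}$, and their entries are rational with denominator $|p^{(1)}|^2\le2h^2$. The vectors $\bk_b$ and $R\bk_a$ have the same length up to $O(\eta)$, and the same component along $p^{(2)}$ up to $O(h)$. By \eqref{eq:angle} the transverse component of $\bk_b$ is $\gtrsim Kh^{-3}$. For one of the two matrices, $u=\bk_b-R\bk_a$ therefore satisfies
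\begin{align}\label{eq:u}
|u|\lesssim h^4,\qquad|R\bk_a\cdot u|\lesssim K\eta.
\end{align}
The second bound follows from $E_b-E_a=2R\bk_a\cdot u+|u|^2$.

We fix $R$ and apply \eqref{eq:int} with the same $t$, $F$ and $h'$ as before, in the variables $\bk^{(1)}$ and $u=\bk^{(2)}-R\bk^{(1)}$. Let $\mathcal R=\{(-R^Tq,q);\ q\in\mathbb Q^2\}$. A relation $(q,q')\notin\mathcal R$ of height $h'$ implies that $|(q+R^Tq')\cdot\bk^{(1)}|\lesssim h'h^4$, where $|q+R^Tq'|\gtrsim h^{-2}$. Such relations occur for a fraction $O(h'^5h^6/K)$ of the directions of $\bk^{(1)}$, and these contribute $O(K\eta\cdot K^{-1/2})$. Elsewhere $G$ may be replaced by $G_{\mathcal R}=g(u)$. By \eqref{eq:cube}, the integral of $g$ over any unit square is $O(\eta^4)$.

For twins with $|u|\ge\sqrt\eta$, the second bound in \eqref{eq:u} restricts the direction of $\bk^{(1)}$ to a set of measure $O(\sqrt\eta)$. Their mean number is hence $O(K\eta\cdot\sqrt\eta\,h^8)$.

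Now let $|u|<\sqrt\eta$. If $R$ has a zero entry it is a signed permutation, and then \eqref{eq:angle} forces $R=\mathbb I_2$. The spectral gap in (S2) gives $a=b$, which is excluded. So all entries of $R$ are non-zero. In the expression
\begin{align}
g(u)=\int w(\bl)\int_{\T_{\mathcal R}}F_\eta(\theta_1)F_\eta(\theta_2)F_\eta(\theta_3+u_1\bl)F_\eta(\theta_4+u_2\bl)\,d\theta\,d\bl
\end{align}
we integrate the last factor over $|u_2|\le1$, which gives $O(\eta)$ by \eqref{eq:flow}. The integer vectors in $\mathcal R$ with vanishing last entry are the multiples of one vector $(q_1,q_2,q_3,0)$, and $q_1q_2q_3\ne0$. Expanding the other three factors in Fourier series and using \eqref{eq:decay}, we get
\begin{align}
\int_{-1}^1g(u)\,du_2\lesssim\eta\sum_{\xi\in\Z^B}\prod_{i=1}^3|\hat F_\eta(q_i\xi)|\lessapprox\eta^4,
\end{align}
since $3(B-1)/2>B$. As $|u_1|\lesssim\sqrt\eta$, the mean number of these twins is $\lessapprox K\eta\cdot\sqrt\eta$.

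There are $O(h^4)$ matrices $R$, and $\sqrt\eta\,h^{12}\le h^{-4}$. Altogether,
\begin{align}\label{eq:twins}
\E\,\#\{\text{pairs of twins in the window }O(K\eta)\}\lesssim K\eta\,h^{-2}.
\end{align}

\subsection{Independence of velocities}

Call a $j$-tuple \textit{critical} if $\sv(a_1,\dots,a_j)\le\sigma<\sv(a_1,\dots,a_{j-1})$. Since $|v_a|>\sigma$, every tuple with $\sv\le\sigma$ begins with a critical one. We count critical tuples in a window $1\le T\le K$.

For non-resonant tuples with $\tau\le\sv\le2\tau$, where $h^{-1/2}\le\tau\le\sigma$, we use \eqref{eq:widen} with $i=j$ and $t=\tau^2$, followed by \eqref{eq:nonres}. The result is $\lessapprox T^j\tau^{B-5j}$. Its sum over dyadic values of $\tau$ is $O(T^jh^{-1/2})$, because $\sigma^B=h^{-1}$.

For non-resonant tuples with $\sv\le\tau=h^{-1/2}$ we take $i=j-1$ instead. This gives $\lessapprox T^{j-1}K\tau^{B-5j}$, which is $O(T^j/K)$ by \eqref{eq:B}.

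For resonant tuples and $T\ge K\eta$, the bound \eqref{eq:crude} is already $O(T^jK^{-1/2})$. If $T<K\eta$, we use \eqref{eq:widen} with $i=j-1$, $\tau=\sigma$ and $t=\eta$. A resonant tuple without twins has a non-special relation, so that \eqref{eq:nonspecial} gives $O((T/\sigma)^{j-1}h^{-2})$. For twins, \eqref{eq:twins} gives the same bound with $j=2$. As $\sigma^{-J}\le h$, we have reached the goal of this section.

\begin{prop}\label{prop:indep}
Let $1\le T\le K$ and $2\le j\le J$. The mean number of pairs of twins in the window $T$ is $O(T^2h^{-1/2})$. The mean number of critical $j$-tuples in this window that contain no twins is $O(T^jh^{-1/2})$.
\end{prop}

\section{Spectral densities in short intervals}\label{sec:dens}

In this section we show that the density of levels is close to $D$ at the two scales
\begin{align}
T_1=\sigma^{-10J}\qquad\text{and}\qquad T_2\asymp K\sigma^3,
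\end{align}
where $T_2/T_1$ is taken to be a power of two.

Let $\chi_a(\bl)\in[0,1]$ be a product of smooth cut-offs in $\kappa(k_m\bl)/\rho$, in $\kappa(k_n\bl)/\rho$ and in $\bk_a$, the last one varying at scale $Kh^{-3}$. We choose it to vanish unless $2K^2/3\le E_a\le7K^2$ and the other conditions in Definition \ref{def:good} hold with doubled thresholds. We let it equal one when $3K^2/4\le E_a\le6K^2$ and they hold with quadrupled thresholds. By (S2) its derivatives of order $n$ are $O_n((K\rho^{-C})^n)$, and as before
\begin{align}\label{eq:chi}
\E\,\#\{a;\ 3K^2/4\le E_a\le6K^2,\ \chi_a\ne1\}\lesssim\rho^cK^2.
\end{align}
Fix a real Schwartz function $\varphi$ whose Fourier transform equals one on $[-1,1]$ and vanishes outside $[-2,2]$. With $\varphi_T(x)=T^{-1}\varphi(x/T)$ we define
\begin{align}
n_T(\bl,E)=\sum_a\chi_a\,\varphi_T(E_a-E).
\end{align}

At the scale $T_2$ we apply the trace formula \eqref{eq:trace} in both variables to the function $\varphi_{T_2}(|\bk|^2-E)$ on $\R^2$. This yields $8\sum_a\varphi_{T_2}(E_a-E)$, up to a contribution $O(1/T_2)$ from the axes and diagonals. The Fourier transform of the function at $x\in\R^2$ is
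\begin{align}
\pi\int_0^\infty\varphi_{T_2}(E'-E)\,J_0(\sqrt{E'}|x|)\,dE',
\end{align}
with $J_0$ the Bessel function. At $x=0$ this is $\pi$ up to a negligible error. For $|x|\gtrsim1$ it is $O(K^{-1/2}(1+\sigma^3|x|)^{-N})$ for every $N$. The non-constant terms of the trace formula hence add up to $O(K^{-1/2}\sigma^{-6B})=O(K^{-1/4})$, so that $\sum_a\varphi_{T_2}(E_a-E)=D+O(K^{-1/4})$. By \eqref{eq:chi}, inserting the factors $\chi_a$ changes this by $O(\rho^c)$ in the mean.

To descend to $T_1$, let $T_1\le T<T_2$ and $g=\varphi_T-\varphi_{2T}$, and expand
\begin{align}
\E\,|n_T-n_{2T}|^2=\sum_{a,b}\E\,\chi_a\chi_b\,g(E_a-E)\,g(E_b-E),
\end{align}
using a smooth weight in $\bl$. The average over $E$ shows that the terms with $a=b$ contribute $O(1/T)$. We split the others with a smooth cut-off in $|v_a\wedge v_b|/\sigma$, such that $\sv(a,b)\le\sigma$ in the first part and $\sv(a,b)\gtrsim\sigma$ in the second. The first part is $O(h^{-1/2})$, by Proposition \ref{prop:indep} for the windows $T,2T,4T,\dots$ and the decay of $g$.

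In the second part we write $g$ as a Fourier integral over frequencies of size $\asymp1/T$. The phase $tE_a+t'E_b$ has a gradient $\gtrsim K^2\sigma/T$ in $\bl$. Each derivative of the amplitude, and each further derivative of the phase, costs at most a factor $K\rho^{-C}/\sigma$. Every integration by parts in $\bl$ thus gains a factor $\lessapprox T/K\sigma^2\lesssim\sigma$. As there are $O(K^4)$ pairs of levels, the second part is negligible.

The $L^2$-norm of $n_T-n_{2T}$ is therefore $O(T^{-1/2}+h^{-1/4})$. Summing over dyadic values of $T$ we obtain the following statement.

\begin{prop}\label{prop:dens}
One has $\E\,|n_{T_2}-D|\lesssim\rho^c$ and $\E\,|n_{T_1}-n_{T_2}|^2\lesssim1/T_1$.
\end{prop}

\section{Spectral statistics}\label{sec:stat}

Let the edge lengths be fixed and let $E$ be uniformly distributed in $[0,X]$. The unfolded spectrum of $H_\alpha$ near $E$ is the point process
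\begin{align}
\Xi_X=\sum_j\delta_{D(\lambda_j-E)}.
\end{align}
By \eqref{eq:weyl} these processes form a tight family. A \textit{high-energy limit} is a limit in distribution along a sequence $X\to\infty$, and is necessarily stationary. Its $j$-point correlation measure is the mean counting measure of ordered $j$-tuples of distinct points, where coinciding points are counted as distinct. For the Poisson process this is Lebesgue measure on $\R^j$. For background on point processes we refer to \cite{DVJ}.

\subsection{Correlations in short intervals}

We return to the setting of Sections \ref{sec:vel} and \ref{sec:dens}, and put $Y=T_1\sigma^{-2}$ and $W=T_1\sigma^{-3}$. A point $(\bl,E)$ will be called \textit{regular} if
\begin{enumerate}
\item every tuple in the window $W$ has $\sv>\sigma$;
\item this window contains at most $W/\sigma$ levels;
\item $|n_{T_2}(\bl,E)-D|\le\rho^c$.
\end{enumerate}
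Since $W^Jh^{-1/2}\le\sigma$, Propositions \ref{prop:indep} and \ref{prop:dens} and Markov's inequality show that, for small $c$, the other points have probability $O(\rho^c)$.

Starting from a regular point, we perturb the edge lengths to $\bl'=\bl+YK^{-2}y$. The random vector $y$ has a fixed smooth density of compact support, and $\E_y$ denotes its mean. For $j\le J$, real functions $f_1,\dots,f_j\in C_c^\infty(\R)$ and shifts $x_1,\dots,x_j\in[0,Y]$, consider
\begin{align}\label{eq:sum}
\E_y\sum_{a_1,\dots,a_j\text{ distinct}}\ \prod_{i=1}^j\chi_{a_i}(\bl')\,f_i\big(\tilde E_{a_i}(\bl')-E-x_i\big).
\end{align}
Only levels that at $\bl$ are good and lie in the window $W$ occur in this sum. For these, (S2) and \eqref{eq:model} give
\begin{align}
\tilde E_a(\bl')=\tilde E_a(\bl)-2Yv_a\cdot y+O(\rho^{-C}Y^2/K),\qquad\chi_a(\bl')=\chi_a(\bl)+O(\rho^{-C}Y/K).
\end{align}
There are at most $(W/\sigma)^J\le h$ tuples, so dropping the errors changes \eqref{eq:sum} by $O(K^{-1/2})$.

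We now write each $f_i$ as a Fourier integral in a variable $t_i$. The mean over $y$ produces the characteristic function of $y$ at $-2Y\sum t_iv_{a_i}$. If some $|t_i|\ge1/T_1$, this vector has length at least $Y\sigma/T_1=1/\sigma$, and the result is negligible. Each $f_i$ may thus be replaced by $f_i*\varphi_{T_1}$, after which we undo the linearisation. Levels outside the window $W$ make a negligible contribution to the new sum.

Next we replace $f_i*\varphi_{T_1}$ by $(\int f_i)\varphi_{T_1}$, replace $\tilde E_a$ by $E_a=\tilde E_a+O(1)$, and drop the condition that the levels be distinct. By the second property of regular points, each of these steps costs $O(\sigma^{-4J}/T_1)$. Hence \eqref{eq:sum} equals
\begin{align}
\E_y\prod_{i=1}^j\Big(n_{T_1}(\bl',E+x_i)\int f_i\Big)+O(\sigma).
\end{align}
Each factor $n_{T_1}$ here is $O(\sigma^{-4})$. By Proposition \ref{prop:dens}, replacing $n_{T_1}$ by $n_{T_2}$ causes an error whose mean over the regular points is $O(\sigma^{-4J}T_1^{-1/2})=O(\sigma)$. Finally, $n_{T_2}(\bl',E+x_i)$ differs from $n_{T_2}(\bl,E)$ by $\lessapprox KY/T_2^2$, and so equals $D+O(\rho^c)$. We conclude that
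\begin{align}\label{eq:mean}
\E\Big[\boldsymbol 1_{\text{regular}}\,\Big|\eqref{eq:sum}-D^j\prod_i\int f_i\Big|\Big]\lesssim\rho^c,
\end{align}
uniformly in the shifts.

For $f=(f_1,\dots,f_j)$ let us define
\begin{align}
\mathcal C_f(\bl,E)=\sum_{a_1,\dots,a_j\text{ distinct}}\prod_i\chi_{a_i}f_i(\tilde E_{a_i}-E),\qquad\mathcal S_f(\bl,E)=\frac1Y\int_0^Y\mathcal C_f(\bl,E+x)\,dx.
\end{align}
Choose $g\in C_c^\infty(\R)$ with $0\le g\le1$ and $g=1$ on a large interval. Sorting terms according to coinciding levels shows that
\begin{align}\label{eq:power}
\Big(\sum_a\chi_a\,g(\tilde E_a-E)\Big)^n\lesssim\sum_{i=1}^n\mathcal C_{g^{\otimes i}}(\bl,E),
\end{align}
where $g^{\otimes i}$ consists of $i$ copies of $g$.

For $j\le r+1$ we can now compute the second moment of $\mathcal S_f(\bl',E)$. If $|x-x'|$ exceeds a constant, no level contributes to both $\mathcal C_f(\bl',E+x)$ and $\mathcal C_f(\bl',E+x')$. Their product is then a sum of the type \eqref{eq:sum}, of order $2j\le J$. The other pairs $(x,x')$ make up a fraction $O(1/Y)$, and for them the mean of the product is bounded by \eqref{eq:power} and \eqref{eq:mean}. Expanding the square, we find that the mean of $\boldsymbol 1_{\text{regular}}\,(\mathcal S_f(\bl',E)-D^j\prod\int f_i)^2$ is $O(\rho^c)$. On any smaller cube $\bl'$ is again uniformly distributed, so Chebyshev's inequality gives the following result.

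\begin{prop}\label{prop:block}
For $j\le r+1$ one has $\mathcal S_f(\bl,E)=D^j\prod_i\int f_i+O(\rho^c)$ outside a set of points $(\bl,E)$ of probability $O(\rho^c)$.
\end{prop}

\subsection{High-energy limits}

Let $K$ run through the powers of two, so that the intervals $[K^2,4K^2)$ cover all large energies and the numbers $\rho^c$ are summable. We apply Markov's inequality and the Borel--Cantelli lemma to Proposition \ref{prop:block} and to \eqref{eq:chi}. For almost every $\bl$, the levels with $\chi_a\ne1$ then have density zero, and
\begin{align}\label{eq:ae}
\mathcal S_f(\bl,E)\to D^j\prod_i\int f_i\quad\text{as $E\to\infty$ outside a set of density zero}.
\end{align}
This holds simultaneously for all rational $\alpha$, all $j\le r+1$ and a countable dense family of test functions, in which we include the cut-offs $g$. Changing $\alpha$ by $\epsilon$ changes $\mathcal C_f$ by $O(\epsilon\,\mathcal C_{g^{\otimes j}})$, so \eqref{eq:ae} extends to all real $\alpha$.

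Fix such edge lengths, which we may take to be rationally independent. By Theorem \ref{thm:solv}, the high-energy limits do not change when the $\lambda_j$ are replaced by the $\tilde E_a$. Nor do they change when $E$ is conditioned to avoid a set of density zero and is then shifted by an amount uniformly distributed in $[0,Y]$. With probability tending to one, all levels within a bounded distance of this random energy have $\chi_a=1$.

By \eqref{eq:ae}, the expectation of $\mathcal C_f$ at this energy tends to $D^j\prod\int f_i$. By \eqref{eq:power} with $n=r+1$, the variables $\mathcal C_f$ of order $j\le r$ are uniformly integrable. Their expectations therefore converge to those in the limiting process, and unfolding removes the factor $D^j$. Since $J\le3r$, condition \eqref{eq:B} follows from the hypothesis below, and we have proved our main result.

\begin{thm}\label{thm:main}
Let $r\ge2$, and let $\Gamma$ be a connected graph with at least three vertices, no loops, no vertices of degree two, and $B\ge45000\,r^2$ edges. For Lebesgue almost all edge lengths the following holds for every $\alpha\in\R$. Each high-energy limit of the unfolded spectrum of $H_\alpha$ has Lebesgue measure as its $j$-point correlation measure, for $j=1,\dots,r$.
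\end{thm}

No attempt has been made to optimise the constant. The case $j=2$ already rules out level repulsion, and with it GOE statistics. Since the Poisson process is determined by its moments, high-energy limits taken along any sequence of such metric graphs with $B\to\infty$ converge to the Poisson process, whatever the interaction strengths are. Two spinless fermions do not feel the contact interaction, and are covered by the case $\alpha=0$.

\subsection{Level spacings and eigenfunctions}

Let $s_j=D(\lambda_{j+1}-\lambda_j)$. The probability that $\Xi_X$ has no point in $[0,s]$ is
\begin{align}
\frac1{DX}\sum_{\lambda_j\le X}\max(s_j-s,0)+o(1).
\end{align}
The first term is a convex function of $s$, and its right derivative is asymptotically minus the proportion of spacings larger than $s$. Along a sequence defining a high-energy limit, all limit points of this proportion therefore lie between the negatives of the one-sided derivatives of the limiting probability.

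By Theorem \ref{thm:main} the limiting process is simple and has unit intensity. According to the Palm--Khinchin formula, the two numbers just mentioned are the Palm probabilities of finding no point in $(0,s]$ and in $(0,s)$. Under the Palm measure, the number of points in either interval has factorial moments $s^i$ for $i\le r-1$. Bonferroni's inequalities place both probabilities between the Taylor polynomials of $e^{-s}$ of degrees $r-2$ and $r-1$. They hence differ from $e^{-s}$ by at most $s^{r-1}/(r-1)!$. For $s\le(r-1)/8$ this is less than $e^{-(r-1)}$, and larger values of $s$ are controlled by monotonicity.

In particular, only a proportion $O(\epsilon)$ of the eigenvalues have a neighbour within $2\epsilon$. For any other eigenvalue $\lambda_j$ that is matched to a level $a$ in Theorem \ref{thm:solv}, the spectral projector of the interval $[\tilde E_a-\epsilon,\tilde E_a+\epsilon]$ projects onto $\Phi_j$ alone. Then \eqref{eq:quasi} says that $|\langle\Phi_j,\Psi_a\rangle|^2\ge1-\epsilon^2$. Letting $\epsilon\to0$ completes the proof of our last statement.

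\begin{thm}
Under the assumptions of Theorem \ref{thm:main}, for almost all edge lengths, every $\alpha\in\R$ and every $s>0$,
\begin{align}
\limsup_{N\to\infty}\Big|\frac1N\#\{j\le N;\ s_j>s\}-e^{-s}\Big|\le\min\Big(\frac{s^{r-1}}{(r-1)!},\ 2e^{-(r-1)/8}\Big).
\end{align}
Moreover, for any orthonormal eigenbasis $(\Phi_j)$ of $H_\alpha$ one has $\max_a|\langle\Phi_j,\Psi_a\rangle|\to1$ along a set of indices $j$ of density one.
\end{thm}

\end{document}
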